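\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{On the Deterministic Construction of MDS Codes With Constrained Generator Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The GM-MDS theorem states that every zero pattern satisfying the MDS Condition is realized by a generator matrix of an $[n,k]_q$ Reed-Solomon code whenever $q\ge n+k-1$. Dau, Song and Yuen, who conjectured it, also asked for an efficient deterministic algorithm that finds such a code. We give one. It works for every such pattern and every $q\ge n+k-1$, and it uses $O(k^6+nk^2)$ operations. We then show that an approximate form of the theorem needs neither spare field elements nor algebraic structure: \emph{every} MDS code of dimension $k+O(n^{4/5}\log^{1/5}n)$ contains, after almost any permutation of its coordinates, a subcode that realizes the pattern. This covers all rates over all fields with $q\ge n-1$. Finally, we disprove the Unique-Multiset Conjecture, the combinatorial route originally proposed for the GM-MDS theorem.
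\end{abstract}

\section{Introduction}

\subsection{A Construction Problem for MDS Codes}

When encoding is distributed, each coded symbol can depend on only some of the message symbols, so the generator matrix must have zeros in prescribed positions. This happens in multiple access networks~\cite{HHYD} and in weakly secure data exchange~\cite{YS}. Dau, Song and Yuen~\cite{DSY} conjectured that the obvious necessary condition on these positions already guarantees a Maximum Distance Separable (MDS) code over a field of linear size. Lovett~\cite{Lovett} and Yildiz and Hassibi~\cite{YH} proved this using Reed-Solomon (RS) codes (Fig.~\ref{fig:gm}). Their theorem has since become a basic tool in list decoding~\cite{BGM,AGGLZ}.

\begin{figure}[htb]
\centering
\fbox{\parbox{3.2in}{
\centerline{\bf GM-MDS Theorem}
Let $\bM$ be a $k\times n$ binary matrix, $k\le n$, and let $Z_i$ be the set of positions of the zeros in its $i$th row. Assume the \emph{MDS Condition}:
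\[
|I|+|\cap_{i\in I}Z_i|\le k
\]
for every nonempty set $I$ of rows. If $q\ge n+k-1$, then some $[n,k]_q$ RS code has a generator matrix that \emph{fits} $\bM$, that is, vanishes wherever $\bM$ does.
}}
\caption{The GM-MDS Theorem}
\label{fig:gm}
\end{figure}

Both proofs show that a certain determinant is a nonzero polynomial in the evaluation points. Suitable points can then be found with the help of randomness. The conclusion of~\cite{DSY} names an efficient \emph{deterministic} construction as the task that would remain once the conjecture was proved. To our knowledge, no such construction has been given for general patterns.

\subsection{Related Problems}

\textbf{Special Patterns.}
RS codes have been constructed for patterns with at most three distinct rows~\cite{HHYD}, for sparsest balanced patterns~\cite{SC}, and under conditions stronger than the MDS Condition~\cite{GS}.

\textbf{Matrix Completion and Identity Testing.}
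A matrix in which each indeterminate occurs once can be completed to maximum rank deterministically~\cite{HKM}. In our determinant, an evaluation point may occur in $k-1$ rows. For general determinants with repeated variables, no deterministic polynomial-time identity test is known. This is the obstacle to fixing the points one at a time: the MDS Condition does not tell us whether a partial assignment can be completed.

\textbf{Higher Order MDS Codes.}
One can also ask for a single code that realizes all patterns with $\ell$ distinct nonempty zero sets~\cite{BGM}. Such codes are constructed in~\cite{BDG1} over fields of size $n^{(\ell k)^{O(\ell k)}}$. For $\ell=3$, Chatterjee \emph{et al.}~\cite{CGGGRZ} construct them in quasipolynomial time, with field elements of quasipolynomial bit length. A general pattern has $\ell=k$.

\textbf{Other Families of Codes.}
The GM-MDS theorem extends to polynomial codes with generic evaluation points~\cite{BDG2}. Approximate versions for randomly punctured RS codes underlie results on list decoding~\cite{AGGLZ}. In both cases the $n$ coordinates are chosen from a much larger supply. These arguments do not apply when the set of coordinates is given, as it is for an RS code of full length.

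\subsection{Our Contribution}

Our main result answers the question of~\cite{DSY}, with no loss in field size.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm with the following behavior. Its input is a $k\times n$ binary matrix $\bM$ satisfying the MDS Condition and a set $\Omega\subseteq\fq$ of $n+k-1$ elements. Its output is a generator matrix, fitting $\bM$, of an $[n,k]_q$ RS code with evaluation points in $\Omega$. It uses $O(k^6+nk^2)$ field operations and elementary steps.
\end{theorem}

Consequently, a code of the largest possible distance can be built in deterministic polynomial time for an arbitrary pattern (Corollary~\ref{cor:any}).

The algorithm follows the induction of Yildiz and Hassibi~\cite{YH}, whose branches specialize the same variables in incompatible ways. We let each branch return an actual point over a small field, and we reconcile two branches by searching the line through their points. The whole recursion has only $O(k^2)$ nodes.

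Our second result goes below the field size $n+k-1$. Put
\[
\theta=n^{4/5}(\ln n)^{1/5}.
\]

\begin{theorem}\label{thm:all}
Let $n\ge2$, let $\bM$ be a $k\times n$ binary matrix satisfying the MDS Condition, and let $\kappa$ be an integer with $k+104\,\theta\le\kappa\le n$. Let $C$ be a linear code of length $n$, over any field, such that every $\kappa$ columns of its generator matrix are linearly independent. Then, for at least a fraction $1-1/n$ of all coordinate permutations, the permuted code contains the rows of a matrix of rank $k$ that fits $\bM$.
\end{theorem}

Every $[n,\kappa]$ MDS code satisfies the hypothesis. Thus, up to a sublinear loss in dimension, the GM-MDS property holds for all MDS codes.

Our third result is that the Unique-Multiset Conjecture of~\cite{DSY} is false (Theorem~\ref{thm:um}).

\subsection{Definitions and Notation}

We write $[n]=\{1,\ldots,n\}$ and always assume $k\le n$. For a family of sets $Z_i$, we put $Z_I=\cap_{i\in I}Z_i$. For a vector $\al=(\al_j)$ over a field $\F$, let
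\[
P_Z(x)=\prod_{j\in Z}(x-\al_j).
\]
For a linear code $C$, we denote by $C(Z)$ the subcode of words that vanish on $Z$, and by $C^\pi$ the code obtained by applying a permutation $\pi$ to the coordinates. An $[n,K]$ code is MDS if its words take all possible values on any $K$ coordinates. In that case $\dim C(Z)=K-|Z|$ for $|Z|\le K$.

Section~\ref{sec:red} contains the combinatorial part of the algorithm, and Section~\ref{sec:alg} completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}. The counterexample appears in Section~\ref{sec:um}.

\section{Three Reductions of a Zero Pattern}
\label{sec:red}

A \emph{system} $\cS$ is a list of pairs $(Z_i,r_i)$, $i\in[m]$, where $Z_i$ is a finite set and $r_i$ is a positive integer. The \emph{height} of the $i$th pair is $h_i=|Z_i|+r_i$. Put $r_I=\sum_{i\in I}r_i$ and $h_I=\max_{i\in I}h_i$. The system is \emph{admissible} if
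\begin{equation}\label{eq:adm}
r_I+|Z_I|\le h_I
\end{equation}
for every nonempty $I\subseteq[m]$. We call $I$ \emph{tight} if equality holds. Singletons are always tight. All our systems have $h_{[m]}\le k$ and $r_{[m]}\le k$.

Condition~(\ref{eq:adm}) and the three reductions below are those of~\cite{YH}; closely related ones appear in~\cite{Lovett}. We need to find a reduction efficiently, and we include the full argument.

\begin{lemma}\label{lem:test}
In $O(k^4)$ steps one can either confirm that a system is admissible or find a set $I$ that violates~(\ref{eq:adm}).
\end{lemma}
\begin{proof}
Every nonempty $I$ has the form $\{t\}\cup J$, where $J\subseteq\{i\ne t: h_i\le h_t\}$. For this set, (\ref{eq:adm}) reads
\[
r_J\le|\cup_{i\in J}(Z_t\setminus Z_i)|.
\]
For fixed $t$, these inequalities are Hall's condition for the family with $r_i$ copies of $Z_t\setminus Z_i$ for each eligible $i$. The family has at most $k$ sets on at most $k$ elements. Bipartite matching confirms the condition, or finds a violating $J$, in $O(k^3)$ steps. We run it for every $t$.
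\end{proof}

\begin{lemma}\label{lem:red}
Let $\cS$ be admissible, with $m\ge2$. In $O(k^4)$ steps one can carry out one of the following reductions so that all resulting systems are admissible.
\begin{itemize}
\item \textbf{Peel.} Exactly one pair $(Z_t,r_t)$ has maximum height. Form $\cS'$ by lowering $r_t$ by one, and discard the pair if $r_t$ becomes zero.
\item \textbf{Delete.} Form $\cS'$ by removing one element $j\in\cup_iZ_i$ from all the sets.
\item \textbf{Split.} A set $I$ with $2\le|I|\le m-1$ is tight. Let $\cS'$ consist of the pairs in $I$. Form $\cS''$ from $\cS$ by replacing these pairs with the single pair $(Z_I,r_I)$.
\end{itemize}
\end{lemma}
\begin{proof}
If only the pair $t$ has maximum height, we peel. If the pair is discarded, admissibility is clear. Otherwise both sides of~(\ref{eq:adm}) drop by one when $t\in I$, and neither changes when $t\notin I$.

Now let two distinct pairs $s$ and $t$ have maximum height. Then $Z_s\ne Z_t$, since otherwise $\{s,t\}$ would violate~(\ref{eq:adm}). Exchanging $s$ and $t$ if necessary, pick $j\in Z_s\setminus Z_t$. Delete $j$ and apply Lemma~\ref{lem:test}. If the new system is admissible, we are done.

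Otherwise we obtain a violating set $I$. Marking quantities after the deletion by primes, we have
\[
h_I-1\le h'_I<r_I+|Z'_I|\le r_I+|Z_I|\le h_I.
\]
Hence $I$ is tight in $\cS$, and $h'_I<h_I$. The pair $t$ has kept the maximum height, so $t\notin I$. Also $|I|\ge2$, because a singleton cannot violate~(\ref{eq:adm}).

We undo the deletion and split along $I$. The subsystem $\cS'$ is admissible. The new pair of $\cS''$ has height $h_I$. Therefore the inequality for the new pair together with a set $J$ of old pairs is exactly~(\ref{eq:adm}) for $I\cup J$ in $\cS$. Thus $\cS''$ is admissible too.
\end{proof}

\begin{example}
Take $Z_1=\{1,2\}$, $Z_2=\{1,3\}$, $Z_3=\{4,5\}$, and all $r_i=1$. Deleting $2$ leaves an admissible system with heights $2,3,3$. An attempt to delete $3$ then fails and reveals the tight set $I=\{1,2\}$. The system splits into $(\{1\},1),(\{1,3\},1)$ and $(\{1\},2),(\{4,5\},1)$.
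\end{example}

\begin{lemma}\label{lem:count}
Start with an admissible system of $k\ge2$ pairs of height $k$, and apply Lemma~\ref{lem:red} until every system has a single pair. There are at most $k-2$ splits and at most $2k^2$ other reductions in total.
\end{lemma}
\begin{proof}
A split turns $m$ pairs into systems of $m'\ge2$ and $m''\ge2$ pairs, with $m'+m''=m+1$. Since $1+(m'-2)+(m''-2)=m-2$, induction shows that a system of $m\ge2$ pairs leads to at most $m-2$ splits.

Next consider the sum of the heights of all pairs in all current systems. It starts at $k^2$. A split raises it by $h_I\le k$, and any other reduction lowers it by at least one.
\end{proof}

\section{A Deterministic Algorithm for the GM-MDS Theorem}
\label{sec:alg}

We first find a point at which the relevant determinant is nonzero, allowing repeated coordinates and a field extension. We then convert it into distinct evaluation points in $\Omega$.

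\subsection{Witnesses}

A vector $\al$ over $\F$ is a \emph{witness} for a system $\cS$ if the polynomials
\begin{equation}\label{eq:polys}
x^eP_{Z_i}(x),\qquad i\in[m],\quad 0\le e<r_i,
\end{equation}
are linearly independent. The entries of $\al$ need not be distinct. There are at most $k$ polynomials in~(\ref{eq:polys}), each of degree less than $k$, so a candidate can be tested in $O(k^3)$ operations. If $m=1$, the degrees are distinct and every vector is a witness.

\begin{lemma}\label{lem:lift}
In the notation of Lemma~\ref{lem:red}, let $\beta'$ be a witness for $\cS'$. In the case of a split, let $\beta''$ be a witness for $\cS''$.
\begin{itemize}
\item \textbf{Peel.} The vector $\beta'$ is a witness for $\cS$.
\item \textbf{Delete.} For all but at most $k$ values $u\in\F$, setting the $j$th entry of $\beta'$ to $u$ gives a witness for $\cS$.
\item \textbf{Split.} For all but at most $2k(k-1)$ values $u\in\F$, the vector $\beta'+u(\beta''-\beta')$ is a witness for $\cS$.
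\end{itemize}
\end{lemma}
\begin{proof}
For a peel, the only polynomial of $\cS$ missing from $\cS'$ is $x^{r_t-1}P_{Z_t}$. Its degree exceeds that of all the others.

For a deletion, choose a nonzero maximal minor of the coefficient matrix of $\cS'$ at $\beta'$. The polynomials of $\cS$ arise by multiplying some $d\le k$ of those of $\cS'$ by $x-u$. The minor of $\cS$ on the same columns is then a polynomial in $u$ of degree at most $d$. Its coefficient of $u^d$ is $(-1)^d$ times the chosen minor, so it has at most $d$ roots.

For a split, we first show that a common witness for $\cS'$ and $\cS''$ is a witness for $\cS$. The $r_I$ polynomials of $\cS'$ are independent multiples of $P_{Z_I}$, of degree less than $h_I=|Z_I|+r_I$. Hence they form a basis of the span of $x^eP_{Z_I}$, $0\le e<r_I$. Substituting this basis into the list of $\cS''$ preserves independence and gives the list of $\cS$.

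Now choose a maximal minor for $\cS'$ that is nonzero at $\beta'$, and one for $\cS''$ that is nonzero at $\beta''$. Each matrix entry has total degree at most $k-1$ in $\al$. On the line $\beta'+u(\beta''-\beta')$, each minor is therefore a polynomial in $u$ of degree at most $k(k-1)$. The first is nonzero at $u=0$ and the second at $u=1$. Together they have at most $2k(k-1)$ roots.
\end{proof}

\subsection{From a Witness to a Code}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k=1$ the matrix $\bM$ has no zeros, so let $k\ge2$.

\textbf{Step 1: the system.} Enlarge each $Z_i$ to size $k-1$ by adding new elements outside $[n]$, each used in only one set. Intersections of two or more sets do not change. By the MDS Condition, the system $\cS$ of pairs $(Z_i,1)$ is admissible, and all its heights equal $k$. Only the at most $k^2$ entries of $\al$ indexed by $\cup_iZ_i$ matter.

\textbf{Step 2: the working field.} If $q>2k(k-1)$, put $\F=\fq$. Otherwise put $\F=\F_{q^2}$. In this case an irreducible quadratic is found by listing the reducible ones, in $O(q^2)=O(k^4)$ steps. Since $q\ge2k-1$, we have $|\F|>2k(k-1)\ge k$ in both cases.

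\textbf{Step 3: a witness.} Reduce $\cS$ as in Lemma~\ref{lem:count}, and give each final system the zero vector as its witness. Then undo the reductions using Lemma~\ref{lem:lift}, testing values $u\in\F$ until one succeeds. A deletion needs at most $k+1$ tests and a split at most $2k(k-1)+1$. By Lemmas~\ref{lem:red} and~\ref{lem:count}, we obtain a witness for $\cS$ in $O(k^6)$ operations.

\textbf{Step 4: distinct points.} Let $\bA$ be the $k\times k$ coefficient matrix of $P_{Z_1},\ldots,P_{Z_k}$. No element lies in all $k$ sets, so $\det\bA$ has degree at most $k-1$ in each $\al_j$. We replace the entries of the witness by elements of $\Omega$, one at a time, keeping $\det\bA\ne0$.

When we reach the entry $j$, we regard $\det\bA$ as a polynomial in $\al_j$ alone. It is nonzero at the current value, so it has at most $k-1$ roots. If $j\in[n]$, we also exclude the at most $n-1$ elements of $\Omega$ already assigned to indices in $[n]$. At least $k$ candidates remain, and one of any $k$ candidates succeeds. There are at most $k^3$ tests in all, which cost $O(k^6)$ operations. Indices in $[n]\setminus\cup_iZ_i$ receive distinct unused elements of $\Omega$.

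\textbf{Step 5: the output.} Return $\bG=(P_{Z_i}(\al_j))_{i\in[k],j\in[n]}$, computed in $O(nk^2)$ operations. It fits $\bM$. The polynomials $P_{Z_i}$ lie in $\fq[x]$ and form a basis of the polynomials of degree less than $k$. As $\al_1,\ldots,\al_n$ are distinct, $\bG$ generates an $[n,k]_q$ RS code.
\end{proof}

The reduction used in~\cite{Lovett,YH} now handles patterns that fail the MDS Condition.

\begin{corollary}\label{cor:any}
Let $\bM$ be any $k\times n$ binary matrix, and let $\ell=\max_{I\ne\varnothing}(|I|+|Z_I|)$. If $\ell\le n$ and $q\ge n+\ell-1$, then a generator matrix of an $[n,k,n-\ell+1]_q$ code that fits $\bM$ can be found in deterministic polynomial time. No $k$-dimensional code with a generator matrix fitting $\bM$ has larger distance.
\end{corollary}
\begin{proof}
The number $\ell-k$ is the least number of all-one rows that must be appended to $\bM$ for the MDS Condition to hold. It can be found with Lemma~\ref{lem:test}, after padding as in Step~1. Append these rows, apply Theorem~\ref{thm:main}, and keep the first $k$ rows. They generate a subcode of an RS code of distance $n-\ell+1$.

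Conversely, the rows in $I$ generate a code of dimension $|I|$ supported on $n-|Z_I|$ coordinates. By the Singleton bound, its distance is at most $n-|Z_I|-|I|+1$.
\end{proof}

\section{An Approximate GM-MDS Theorem for Every MDS Code}
\label{sec:all}

We first show that, for a small number of zero sets, a randomly permuted MDS code behaves almost like a generic code. We then reduce the $2^k$ conditions arising from $\bM$ to far fewer conditions, each involving a small number of sets.

We use two known results. The first is the defect form of Rado's theorem~\cite[Sec.~11.2]{Oxley}.

\begin{theorem}[Rado]\label{thm:rado}
Let $A_1,\ldots,A_m$ be sets of vectors in a finite-dimensional space, and let $w\ge0$ be an integer. Suppose that $\cup_{i\in I}A_i$ has rank at least $|I|-w$ for every $I\subseteq[m]$. Then all but at most $w$ of the sets can be given linearly independent representatives.
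\end{theorem}

For an $[n,K]$ code $C$ and a family $\cY=(Y_a)$ of subsets of $[n]$ of size at most $K$, put
\[
s(C,\cY)=\dim\textstyle\sum_aC(Y_a).
\]
Let $\cG$ be the \emph{generic} $[n,K]$ code, whose generator matrix has independent indeterminates over $\F$ as entries. It is MDS. The second result is the generic intersection formula of Brakensiek, Gopi and Makam~\cite{BGM}, written for the annihilators of the column spans.

\begin{theorem}[\cite{BGM}]\label{thm:bgm}
With the minimum taken over all partitions $\mathcal P$ of the index set of $\cY$,
\begin{equation}\label{eq:bgm}
s(\cG,\cY)=\min_{\mathcal P}\sum_{B\in\mathcal P}\big(K-|Y_B|\big).
\end{equation}
\end{theorem}

\subsection{Comparison With the Generic Code}

The next proof compares each coordinate, in turn, with an erasure channel. This idea is borrowed from the tensorization of the less noisy order of channels; see~\cite{Sam,PW}.

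\begin{lemma}\label{lem:comp}
Let $C$ be an $[n,K]$ MDS code over an infinite field $\F$, and let $\cY$ be a family of at most $L$ subsets of $[n]$, each of size at most $K$. Let $\tau\ge1$ and let $\pi$ be a uniformly random permutation. With probability at least $1-e^{-\tau^2}$,
\[
s(C^\pi,\cY)\ge s(\cG,\cY)-8L\tau\sqrt n .
\]
\end{lemma}
\begin{proof}
Let $V$ be the space of vectors $(u_a)$, indexed like $\cY$, with $\sum_au_a=0$. Then $\dim V\le L$. For $j\in[n]$, let
\[
V_j=\{u\in V: u_a=0\text{ whenever }j\in Y_a\}.
\]
For a code $C'$ of length $t$, view the elements of $V\otimes C'$ as words $(x_1,\ldots,x_t)\in V^t$. Given subspaces $W_1,\ldots,W_t$ of $V$, let $\nu(C';W_1,\ldots,W_t)$ be the dimension of the space of such words with $x_p\in W_p$ for all $p$.

The kernel of the sum map $\oplus_aC(Y_a)\to C$ has dimension $\nu(C;V_1,\ldots,V_n)$. Hence
\begin{equation}\label{eq:ker}
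s(C,\cY)=\textstyle\sum_a(K-|Y_a|)-\nu(C;V_1,\ldots,V_n),
\end{equation}
and the same holds for $C^\pi$ and, after extending scalars, for $\cG$. Put $D=\nu(\cG;V_1,\ldots,V_n)$.

For a subspace $W\subseteq V$, let $c_j(W)=\dim W-\dim(W\cap V_j)$. Counting linear conditions inside $W\otimes C'$ gives
\begin{equation}\label{eq:count}
\nu(C';V_{j_1},\ldots,V_{j_t})\ge\dim C'\dim W-\sum_{p=1}^tc_{j_p}(W).
\end{equation}
Put $\rho=K/n$. For a probability distribution $\mu$ on $[n]$, define
\[
\epsilon(\mu)=\max_{W\subseteq V}\big(\rho\dim W-\E_{j\sim\mu}\,c_j(W)\big).
\]
This function of $\mu$ is convex. By~(\ref{eq:count}) applied to $\cG$, its value at the uniform distribution is at most $D/n$.

\medskip
\noindent\textbf{Claim 1:} Let $C'$ be a $[t,\lceil\rho t\rceil]$ MDS code. Let $j_1,\ldots,j_t$ be random elements of $[n]$, and let $\mu_p$ be the conditional distribution of $j_p$ given $j_1,\ldots,j_{p-1}$. Then
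\[
\E\,\nu(C';V_{j_1},\ldots,V_{j_t})\le\sum_{p=1}^t\E\,\epsilon(\mu_p)+\tfrac32L\sqrt t .
\]
\begin{proof}[Proof of Claim 1]
Independently of each other and of the $j_p$, let $U_p=\{0\}$ with probability $\rho$ and $U_p=V$ otherwise. Put
\[
\nu_p=\nu(C';V_{j_1},\ldots,V_{j_p},U_{p+1},\ldots,U_t).
\]
Let $X$ count the indices with $U_p=\{0\}$. Since $C'$ is MDS, $\nu_0=\dim V\cdot\max\{0,\lceil\rho t\rceil-X\}$. Thus $\E\,\nu_0\le L(1+\sqrt t/2)\le\frac32L\sqrt t$.

Now condition on $j_1,\ldots,j_{p-1}$ and $U_{p+1},\ldots,U_t$. Consider the space of words that satisfy the corresponding constraints at all coordinates other than $p$. Let $W\subseteq V$ be its projection to coordinate $p$. The constraint $x_p\in V_{j_p}$ lowers its dimension by $c_{j_p}(W)$. The constraint $x_p\in U_p$ lowers it by $\rho\dim W$ on average. Hence $\E\,\nu_p\le\E\,\nu_{p-1}+\E\,\epsilon(\mu_p)$. Summing over $p$ proves the claim.
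\end{proof}

\noindent\textbf{Claim 2:} Let $R$ be a uniformly random $t$-subset of $[n]$, and let $\mu_R$ be the uniform distribution on $R$. Then
\[
\E\,\epsilon(\mu_R)\le\frac Dn+\frac{3L}{2\sqrt t}.
\]
\begin{proof}[Proof of Claim 2]
Take $j_1,\ldots,j_t$ independent and uniform in $[n]$, with empirical distribution $\hat\mu$. Let $C'$ be a $[t,\lceil\rho t\rceil]$ RS code over $\F$. By~(\ref{eq:count}), $t\,\epsilon(\hat\mu)\le\nu(C';V_{j_1},\ldots,V_{j_t})$. So Claim~1 gives the stated bound for $\E\,\epsilon(\hat\mu)$.

Complete the set $\{j_1,\ldots,j_t\}$ uniformly at random to a $t$-set $R$. By symmetry, $R$ is uniform and $\E[\hat\mu\mid R]=\mu_R$. Jensen's inequality gives $\E\,\epsilon(\mu_R)\le\E\,\epsilon(\hat\mu)$.
\end{proof}

Finally, let $j_1,\ldots,j_n$ be a uniformly random ordering of $[n]$, and put $\nu=\nu(C;V_{j_1},\ldots,V_{j_n})$. This has the same distribution as $\nu(C^\pi;V_1,\ldots,V_n)$. Here $\mu_p$ is uniform on a random set of size $n-p+1$, so the two claims give
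\[
\E\,\nu\le D+\sum_{t=1}^n\frac{3L}{2\sqrt t}+\tfrac32L\sqrt n\le D+5L\sqrt n .
\]
Swapping two of the $j_p$ changes $\nu$ by at most $2L$. The martingale that exposes $j_1,\ldots,j_n$ therefore has increments at most $2L$ in absolute value. By Azuma's inequality, $\nu$ exceeds its mean by more than $3L\tau\sqrt n$ with probability at most $e^{-9\tau^2/8}$. The lemma follows from~(\ref{eq:ker}).
\end{proof}

\subsection{From Few Zero Sets to Many}

We cover all sets of rows by a small collection of structures, each determined by a few rows. This is in the spirit of the container method of Kleitman and Winston~\cite{KW}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:rado}, it suffices to show that, with probability at least $1-1/n$,
\begin{equation}\label{eq:goal}
\dim\textstyle\sum_{i\in I}C^\pi(Z_i)\ge|I|\quad\text{for all }I\subseteq[k].
\end{equation}
These dimensions do not change under field extension, so we assume that $\F$ is infinite. Put
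\begin{gather*}
\delta=\lceil\theta\rceil,\qquad K=k+\delta,\qquad L=\lfloor2K/\delta\rfloor,\\
\tau=\sqrt{5L\ln n},\qquad \Delta=8L\tau\sqrt n .
\end{gather*}
Then $\delta\le2\theta$ and $2\le L\le2(n/\ln n)^{1/5}$, whence $\Delta\le51\theta$. It follows that $\dim C-K\ge2\Delta$.

Every $K$ columns of the generator matrix of $C$ are independent, and $\F$ is infinite. So a sufficiently general $K$-dimensional subcode $C_0\subseteq C$ is MDS. Fix one and put $C'=C_0^\pi$. The words of $C'$ take all values on $Z_i$, so $C^\pi(Z_i)$ maps onto $C^\pi/C'$. This quotient has dimension at least $2\Delta$. Hence~(\ref{eq:goal}) follows if
\begin{equation}\label{eq:goal2}
\dim\textstyle\sum_{i\in I}C'(Z_i)\ge|I|-2\Delta\quad\text{for all }I\subseteq[k].
\end{equation}

A \emph{frame} is a set $J\subseteq[k]$ with $|J|\le L$, together with a partition $B_1,\ldots,B_b$ of $J$ that attains the minimum in~(\ref{eq:bgm}) for the family $(Z_i)_{i\in J}$. Its \emph{cores} are the sets $Y_a=Z_{B_a}$, and its \emph{weight} is $w=\sum_a(K-|Y_a|)$. Since $\cG(Z_i)\subseteq\cG(Y_a)$ for $i\in B_a$, comparing dimensions gives
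\begin{equation}\label{eq:frame}
\textstyle\sum_{i\in J}\cG(Z_i)=\bigoplus_a\cG(Y_a).
\end{equation}
This space has dimension $w\le K$.

A row $i\in[k]$ is \emph{near} the frame if $|Y_a\setminus Z_i|\le\delta$ for some $a$. For each near row we fix one such $a=a(i)$. Every row in $J$ is near.

\medskip
\noindent\textbf{Claim 3:} For every $I\subseteq[k]$ there is a frame with $J\subseteq I$ such that all rows in $I$ are near it.
\begin{proof}[Proof of Claim 3]
Start with the empty frame. Suppose that $i\in I$ is not near the current frame. Take a partition attaining the minimum in~(\ref{eq:bgm}) for the family $(Y_1,\ldots,Y_b,Z_i)$. By~(\ref{eq:frame}), it induces a minimizing partition of $J\cup\{i\}$. Let this have $b'\le b+1$ blocks and weight $w'\ge w$.

We show that $w'\ge w+\delta$ if $b'\ge b$. If $Z_i$ is a block by itself, the other blocks contribute at least $w$, and $Z_i$ contributes $K-|Z_i|>\delta$. Otherwise the only block that is not a singleton is a pair $\{Y_a,Z_i\}$, and $w'=w+|Y_a\setminus Z_i|>w+\delta$.

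In every case, $w-b\delta/2$ increases by at least $\delta/2$. This quantity starts at $0$ and never exceeds $K$. So the process stops after at most $L$ steps.
\end{proof}

Fix a frame, and consider any $[n,K]$ MDS code $\mathcal C$. For $e\in Y_a$, let $v_{a,e}$ be a word of $\mathcal C$ that equals $1$ at $e$ and $0$ on the rest of $Y_a$. It is unique modulo $\mathcal C(Y_a)$. If $i$ is near and $a=a(i)$, then $|Z_i\cup Y_a|\le K$. For $e\in Y_a\setminus Z_i$, we can therefore choose $v_{a,e}$ to vanish on $Z_i$ as well. Consequently,
\begin{equation}\label{eq:near}
\mathcal C(Z_i)+\mathcal C(Y_a)=\langle v_{a,e}:e\in Y_a\setminus Z_i\rangle+\mathcal C(Y_a).
\end{equation}

We first take $\mathcal C=\cG$. By~(\ref{eq:bgm}) and the MDS Condition, $\dim\sum_{i\in I}\cG(Z_i)\ge|I|$ for every $I$. Modulo the space~(\ref{eq:frame}), this dimension is still at least $|I|-w$. By~(\ref{eq:near}) and Theorem~\ref{thm:rado}, there is a set $H$ consisting of all but at most $w$ of the near rows, with elements $e_i\in Y_{a(i)}\setminus Z_i$ for $i\in H$, such that the words $v_{a(i),e_i}$ are independent modulo~(\ref{eq:frame}). Fix such a choice for each frame, and let $\cY^*$ be the family of sets
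\[
Y_a^*=Y_a\setminus\{e_i: i\in H,\ a(i)=a\},\qquad a\in[b].
\]
In every $[n,K]$ MDS code $\mathcal C$,
\begin{equation}\label{eq:star}
\textstyle\sum_a\mathcal C(Y_a^*)=\sum_a\mathcal C(Y_a)+\langle v_{a(i),e_i}:i\in H\rangle .
\end{equation}
In particular, $s(\cG,\cY^*)=w+|H|$.

The frames and the families $\cY^*$ do not depend on $\pi$. There are at most $(kL+1)^L\le n^{4L}$ frames. Apply Lemma~\ref{lem:comp} to $C_0$ with the two families $(Z_i)_{i\in J}$ and $\cY^*$ of every frame. Except with probability $2n^{4L}e^{-\tau^2}=2n^{-L}\le1/n$, all frames satisfy
\begin{align}
\dim\textstyle\sum_{i\in J}C'(Z_i)&\ge w-\Delta,\label{eq:t1}\\
s(C',\cY^*)&\ge w+|H|-\Delta.\label{eq:t2}
\end{align}

Assume this. Given $I$, take the frame from Claim~3, and put
\[
\textstyle W=\sum_{i\in I}C'(Z_i),\qquad U=\sum_aC'(Y_a).
\]
We have $\dim U\le w$, and $\dim(W\cap U)\ge w-\Delta$ by~(\ref{eq:t1}). Hence $\dim W\ge\dim(W+U)-\Delta$.

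By~(\ref{eq:near}) for $C'$, the space $W+U$ contains $v_{a(i),e_i}$ for every $i\in I\cap H$. Adding the other $|H\setminus I|$ words gives a space containing~(\ref{eq:star}). So~(\ref{eq:t2}) yields
\[
\dim(W+U)\ge w+|I\cap H|-\Delta\ge|I|-\Delta .
\]
The last step holds because all rows of $I$ are near, so that $|I\setminus H|\le w$. This proves~(\ref{eq:goal2}).
\end{proof}

Given a good permutation, the $k$ codewords are found in polynomial time by linear matroid intersection. Taking for $C$ an RS code, extended if $q=n-1$, we obtain the following.

\begin{corollary}\label{cor:rs}
Let $\bM$ satisfy the MDS Condition, with $n\ge2$ and $k+104\,\theta\le n$. For every prime power $q\ge n-1$, there is an $[n,k]_q$ subcode of a (possibly extended) RS code that has distance at least $n-k-104\,\theta$ and a generator matrix fitting $\bM$.
\end{corollary}

\begin{example}
The permutation in Theorem~\ref{thm:all} is needed. Let $k=3r$, and take three disjoint zero sets of size $2r$, each used by $r$ rows. Suppose that their evaluation points in an RS code of dimension $\kappa$ are cosets of a multiplicative subgroup. Then each $P_{Z_i}$ lies in the span of $1$ and $x^{2r}$. The available words span at most $2(\kappa-2r)$ dimensions, which forces $\kappa\ge7k/6$.

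Some loss in dimension is needed too. The columns of the $[6,3]_4$ hexacode form a hyperoval, and any three secants that partition its six points are concurrent. So no ordering of its coordinates realizes the zero sets $\{1,2\},\{3,4\},\{5,6\}$.
\end{example}

\section{A Counterexample to the Unique-Multiset Conjecture}
\label{sec:um}

Let $Z_1,\ldots,Z_k$ be sets of size $k-1$ satisfying the MDS Condition. A \emph{selection} is a list of subsets $S_i\subseteq Z_i$ whose sizes are $0,1,\ldots,k-1$ in some order. Selections index the terms in the expansion of $\det\bA$, and the multiset union of the $S_i$ records the monomial of the term. The Unique-Multiset Conjecture~\cite{DSY} asserts that some multiset arises from exactly one selection. It was verified there for $k\le7$.

\begin{theorem}\label{thm:um}
The Unique-Multiset Conjecture fails for $k=60$ and $n=846$.
\end{theorem}
\begin{proof}
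Let $X$ be a set of six elements. For each of the $15$ pairs $\{u,v\}\subseteq X$, divide the rest of $X$ into two pairs $Q$ and $R$, and take a set $T$ of $56$ new elements. The \emph{group} of $\{u,v\}$ consists of the four sets
\begin{gather*}
T\cup Q\cup\{u\},\qquad T\cup Q\cup\{v\},\\
T\cup R\cup\{u\},\qquad T\cup R\cup\{v\}.
\end{gather*}
This gives $60$ sets of size $59$ on $6+15\cdot56=846$ elements.

Two sets of one group share at most $58$ elements, and three or four share $56$. If $I$ meets several groups and $Z_I\ne\varnothing$, then $Z_I\subseteq X$ and $|Z_I|\le3$. Moreover $|I|\le30$, because each element of $X$ lies in $30$ sets. So the MDS Condition holds.

Suppose that a selection $(S_i)$ is determined by its multiset. For $e,e'\in X$, draw an arc $e\to e'$ if some row $i$ has $e\in S_i$ and $e'\in Z_i\setminus S_i$. Along a simple directed cycle, we could replace $e$ by $e'$ in the row of each arc. This would give another selection with the same multiset. Hence there is no cycle, and $X$ has a linear order in which every $S_i\cap X$ is an initial segment of $Z_i\cap X$.

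Let $u$ and $v$ be the first two elements in this order, and number the sets of their group $1,2,3,4$ as displayed. If $u\in S_1$ and $v\in S_2$, then exchanging $S_1\setminus\{u\}$ with $S_2\setminus\{v\}$ gives another selection with the same multiset. So $u\notin S_1$ or $v\notin S_2$. By the choice of $u$ and $v$, one of $S_1,S_2$ is then contained in $T$. Likewise, one of $S_3,S_4$ is contained in $T$. These two subsets of $T$ have different sizes. Exchanging them gives another selection with the same multiset, a contradiction.
\end{proof}

\section{Conclusion}

The codes promised by the GM-MDS theorem can be constructed in deterministic polynomial time over every field the theorem allows. An approximate form of the theorem holds for every MDS code, and the Unique-Multiset Conjecture is false.

Two questions are not settled here. Corollary~\ref{cor:rs} loses a sublinear amount of distance, and we do not know whether $q\ge n-1$ always suffices with no loss. Also, the permutation in Theorem~\ref{thm:all} is random, and we do not know how to find it deterministically in polynomial time.

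\section*{Appendix}

\subsection{Consequence for Weakly Secure Cooperative Data Exchange}

Suppose that clients exchange $n$ packets by an optimal schedule of $k$ broadcasts. The support of the coding matrix then satisfies the MDS Condition~\cite[Appendix]{DSY}. The design problem of~\cite{YS} is to fill in this support so that the matrix generates an MDS code. Given the schedule, Theorem~\ref{thm:main} does so in deterministic polynomial time for every $q\ge n+k-1$.

\subsection{Consequence for Distributed Reed-Solomon Codes}

Consider a simple multiple access network~\cite{HHYD} with $n$ relays, at most $z$ errors, and integer source rates that obey the cut-set bound. Repeat the adjacency row of each source as many times as its rate, and append all-one rows until there are $n-2z$ rows. The resulting matrix satisfies the MDS Condition~\cite[Appendix]{DSY}. For any number of sources and every $q\ge2n-2z-1$, Theorem~\ref{thm:main} therefore constructs a distributed RS code correcting $z$ errors in deterministic polynomial time.

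\end{document}
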